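\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rad}{\operatorname{rad}}

\title{Explicit and convergent quantization\\ of all symplectic symmetric spaces}
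\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute Fedosov's star product on an arbitrary symplectic symmetric space: it is the inverse of an explicit kernel whose phase is the area of a geodesic triangle. We prove that the product converges on all representative functions and extends meromorphically in the deformation parameter. On a simply connected space it is entire if and only if there is no semisimple factor.
\end{abstract}

\tableofcontents

\section*{Introduction}

The Moyal product has two virtues which a general star product lacks: it is given by a formula, and it converges on polynomials. Symplectic symmetric spaces entered deformation quantization as the curved spaces on which one could hope to keep them \cite{W,BCG}. Fedosov's construction \cite{F1} does attach a canonical invariant star product to each of these spaces, but it is a recursion, and it gives no information about the sum of the series.

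Formulas and convergence have been obtained one family at a time. When there is a pair of transverse invariant polarizations, as on Hermitian symmetric spaces, one has the products of Berezin type \cite{Be,CGR,AL}. Bieliavsky quantized a class of solvable spaces by oscillatory integrals \cite{Bi}, and the invariant products of the hyperbolic plane are described in \cite{BDS}; see \cite{Bi2} for a recent account. Cahen, Gutt, Richard and Schwachh\"ofer \cite{CGRS} introduced extrinsic symplectic symmetric spaces and quantized some of them with the Moyal product of the ambient vector space. In general, however, a symplectic symmetric space is not solvable, is not extrinsic and has no invariant polarization, and no classification is available. We know of no earlier formula or convergence theorem which covers all of them.

In this paper we give both. Weinstein \cite{W} proposed to look for an integral kernel of the product with phase $S(x,y,z)$, the symplectic area of the geodesic triangle with midpoints $x,y,z$. Put
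\[
K(x,y,z)=\det\Big(\frac{\Id-(s_xs_ys_z)_{*a}}{2}\Big)^{-1/2}e^{S(x,y,z)/\nu},
\]
where $a$ is the fixed point of the product of the three symmetries. We show that on every symplectic symmetric space Fedosov's product is exactly the \emph{inverse} of this kernel:
\[
\big(K(x,y,\cdot)\star v\big)(x)=v(y).
\]
There are no corrections of higher order in $\nu$. This identity yields an explicit expression for the product (theorem \ref{thm:formula}), and it describes all invariant star products up to invariant equivalence. We then prove that the product of two representative functions converges, and is a finite sum of exponentials in $\nu$ with rational coefficients (theorem \ref{thm:conv}). One thus gets an associative algebra for each complex $\nu$ outside a countable set. This set is empty precisely when there is no semisimple factor, in particular for every extrinsic space. We do not consider $C^*$-completions.

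Several of the ideas used here are due to others. Weinstein arrived at $S$ by evaluating the trace of three quantized symmetries with a fixed point formula. Traces twisted by a symplectic map were studied by Fedosov \cite{F2}, and Etingof and Stryker \cite{ES}, following Kontsevich, use twisted traces to build star products on graded algebras. The phase of our star exponential is the generating function of \cite{RO}. Alekseev and Lachowska \cite{AL} obtain polarized star products by inverting the Shapovalov pairing, and rationality in $\nu$ for Berezin's product is proved in \cite{CGR}. Our starting point is the remark that, for Fedosov's own product, evaluation at a point is a trace twisted by the symmetry at that point.

In section \ref{sec:def} we fix notation and prove this remark. In section \ref{sec:exp} we compute the star exponential, and in section \ref{sec:formula} the product. In section \ref{sec:nil} we prove convergence when there is no semisimple factor. Finally, in section \ref{sec:conv} we treat the semisimple case and complete the proof.

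\section{Definitions and elementary properties}\label{sec:def}

Let $(M,\omega,s)$ be a symplectic symmetric space of dimension $2n$. Thus each $s_x$ is an involutive symplectic diffeomorphism with $x$ as an isolated fixed point, and $s_xs_ys_x=s_{s_x(y)}$. Its canonical connection $\nabla$ is symplectic and has parallel curvature $R$. Unless otherwise stated, $M$ is connected and simply connected. Theorem \ref{thm:formula} is local, so it will also hold for any symplectic connection with $\nabla R=0$.

Let $\Lambda$ be the inverse matrix of $\omega$. We put
\[
\{u,v\}=\sum\Lambda^{ij}\partial_iu\,\partial_jv,\qquad \xi_u=\{u,\cdot\},\qquad\text{so that}\quad \imath(\xi_u)\omega=du .
\]
We view the Lie algebra $\cG$ of the transvection group as an algebra of vector fields. The symmetry $s_x$ splits it into even and odd parts, $\cG=\cK_x\oplus\cP_x$, and the following facts are standard \cite{L}. The fields in $\cK_x$ vanish at $x$, and $\cK_x=[\cP_x,\cP_x]$. Evaluation identifies $\cP_x$ with $T_xM$, and then
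\begin{equation}\label{eq:R}
R_x(X,Y)Z=-[[X,Y],Z].
\end{equation}
A field $X\in\cP_x$ satisfies $(\nabla X)_x=0$ and its integral curve through $x$ is a geodesic. At $x$ the covariant derivative along $X$ therefore agrees with the Lie derivative, which commutes with $\nabla$. Thus
\begin{equation}\label{eq:nabla}
(\nabla^mu)_x(X_1,\dots,X_m)=(X_m\cdots X_1u)(x),\qquad X_i\in\cP_x .
\end{equation}

The functions $F$ with $\xi_F\in\cG$ form a finite dimensional Lie algebra $\cH$ for the Poisson bracket, a central extension of $\cG$ by the constants. We write $\cH=\cH_x^+\oplus\cH_x^-$ for its decomposition into even and odd functions under $s_x$. The map $F\mapsto dF_x$ is an isomorphism of $\cH_x^-$ onto $T^*_xM$.

We recall Fedosov's construction \cite{F1}. Let $\mathcal W_x=\CC[[y,\nu]]$, $y\in T_xM$, where $y$ has degree $1$ and $\nu$ has degree $2$, with the Moyal product
\[
a\circ b=\sum_{m\ge0}\frac1{m!}\Big(\frac\nu2\Big)^m\sum\Lambda^{i_1j_1}\cdots\Lambda^{i_mj_m}\,
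\partial^m_{i_1\dots i_m}a\;\partial^m_{j_1\dots j_m}b .
\]
On $k$-forms with values in $\mathcal W$, homogeneous of degree $m$ in $y$, put $\delta^{-1}=(k+m)^{-1}\sum y^i\imath(\partial/\partial x^i)$, with $\delta^{-1}=0$ if $k+m=0$. The covariant exterior derivative $\partial$ satisfies $\partial^2=\nu^{-1}[\bar R,\cdot]$, where $\bar R$ is a constant multiple of $\omega(R(\cdot,\cdot)y,y)$. One solves by iteration
\begin{equation}\label{eq:fed}
\gamma=\delta^{-1}\big(\bar R+\partial\gamma+\nu^{-1}\gamma\circ\gamma\big),\qquad
Qu=u+\delta^{-1}\big(\partial Qu+\nu^{-1}[\gamma,Qu]\big).
\end{equation}

\begin{definition}
The \emph{Fedosov product} of $M$ is
\[
(u\star v)(x)=(Q_xu\circ Q_xv)|_{y=0}=\sum_{r\ge0}\nu^rC_r(u,v)(x).
\]
\end{definition}

The $C_r$ are bidifferential operators. We use three known properties.
\begin{enumerate}
\item[(F1)] $Q_x$ is a homomorphism from $(C^\infty(M)[[\nu]],\star)$ to $\mathcal W_x$. One has $Q_xu|_{y=0}=u(x)$, and $Q_xu=u(x)+du_x(y)$ modulo terms of degree $\ge2$ \cite{F1}.
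\item[(F2)] $Q$ commutes with affine symplectic diffeomorphisms, so these preserve $\star$. This is clear from \eqref{eq:fed}.
\item[(F3)] If $\xi_F$ preserves $\nabla$, in particular if $F\in\cH$, then $F\star u-u\star F=\nu\{F,u\}$ for all $u$ \cite{GR}.
\end{enumerate}

Exchanging $a$ and $b$ multiplies the $m$-th term of $a\circ b$ by $(-1)^m$. At $y=0$, replacing $b(y)$ by $b(-y)$ has the same effect. By (F2), $Q_x(s_x^*v)(y)=(Q_xv)(-y)$. Hence:

\begin{lemma}\label{lem:trace}
For all $u,v$ and all $x\in M$,
\[
(u\star v)(x)=(s_x^*v\star u)(x).
\]
\end{lemma}

Let $P\in\cH_x^-$. The lemma gives $(v\star P)(x)=-(P\star v)(x)$, so (F3) gives $(P\star v)(x)=\frac\nu2(\xi_Pv)(x)$. Since $\xi_P$ is a derivation of $\star$ which kills $P$, we can iterate. Hence:

\begin{lemma}\label{lem:odd}
For $P\in\cH_x^-$ and $m\ge0$ one has $(P^{\star m}\star v)(x)=(\nu/2)^m(\xi_P^mv)(x)$.
\end{lemma}

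\begin{lemma}\label{lem:even}
For $W\in\cH_x^+$ one has $Q_xW=W(x)+q$, where $q(y)=\frac12(\nabla^2W)_x(y,y)$.
\end{lemma}
\begin{proof}
The flow of $\xi_W$ fixes $x$, and its differential at $x$ is the Hamiltonian flow of $q$. Differentiating (F2) gives
\[
Q_x\{W,u\}=\{q,Q_xu\}=\nu^{-1}[q,Q_xu].
\]
By (F1) and (F3) the left hand side is also $\nu^{-1}[Q_xW,Q_xu]$. So $c=Q_xW-W(x)-q$ commutes with the image of $Q_x$, which contains elements with lowest term $y^i$. If $c\ne0$, its lowest homogeneous part commutes with every $y^i$, and therefore does not depend on $y$. This contradicts $c|_{y=0}=0$.
\end{proof}

\section{The star exponential}\label{sec:exp}

We regard
\[
E(F)=\sum_{m\ge0}\frac{F^{\star m}}{m!\,\nu^m}
\]
as a formal power series in $F\in\cH$, with coefficients in $C^\infty(M)((\nu))$. Let $H$ be the simply connected Lie group with Lie algebra $\cH$. By (F3), $F\mapsto F/\nu$ takes Poisson brackets to commutators. The Campbell--Hausdorff formula then gives
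\begin{equation}\label{eq:bch}
E(F)\star E(F')=E\big(\log(e^Fe^{F'})\big).
\end{equation}

Fix $x\in M$. The map $\cH_x^-\times\cH_x^+\to H$, $(P,W)\mapsto e^Pe^We^P$, has differential $2P+W$ at the origin. So for small $F$ there is a unique decomposition
\begin{equation}\label{eq:dec}
e^F=e^{P}e^{W}e^{P},\qquad P=P_x(F)\in\cH_x^-,\quad W=W_x(F)\in\cH_x^+,
\end{equation}
with $P$ and $W$ small, and they are analytic in $F$. Taking inverses shows that both are odd functions of $F$. In particular
\begin{equation}\label{eq:first}
W_x(F)(x)=F(x)+O(F^3).
\end{equation}

\begin{theorem}\label{thm:exp}
On any symplectic symmetric space, with $W=W_x(F)$,
\begin{equation}\label{eq:exp}
E(F)(x)=\det\Big(\cosh\tfrac12(\nabla\xi_W)_x\Big)^{-1/2}\,e^{W(x)/\nu}.
\end{equation}
\end{theorem}
\begin{proof}
We have $s_x^*E(P)=E(-P)$. So \eqref{eq:bch} and lemma \ref{lem:trace} give
\[
E(F)(x)=\big(E(P)\star E(W)\star E(P)\big)(x)=\big(E(-P)\star E(P)\star E(W)\big)(x)=E(W)(x).
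\]
By lemma \ref{lem:even} this is $e^{W(x)/\nu}$ times the value at $y=0$ of the Moyal exponential of $q/\nu$. The Hamiltonian vector field of $q$ is the linear field $B=(\nabla\xi_W)_x$, and this value is classically known to be $\det(\cosh\frac12B)^{-1/2}$ \cite{BFFLS}.

We recall why. By density one may assume that $B$ is diagonalizable over $\CC$, which reduces the question to multiples of $q=y^1y^2$ with $\{y^1,y^2\}=1$. Then $q\circ f(q)=qf-\frac{\nu^2}4(f'+qf'')$. So the exponential of $tq/\nu$ is $\cosh(t/2)^{-1}\exp(\frac{2q}\nu\tanh\frac t2)$.
\end{proof}

The product $F_1\star\dots\star F_m$ is $\nu^m$ times the coefficient of $t_1\cdots t_m$ in $E(\log(e^{t_1F_1}\cdots e^{t_mF_m}))$. By \eqref{eq:exp} this coefficient is a polynomial of degree at most $m$ in $1/\nu$. Hence:

\begin{corollary}\label{cor:pol}
A star product of $m$ elements of $\cH$ is a polynomial in $\nu$ of degree at most $m$.
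\end{corollary}

\section{The formula for the product}\label{sec:formula}

Let $x,y,z$ be close to one another. Then $s_xs_ys_z$ is close to $s_x$ and has a unique fixed point $a$ near $x$. The points $a$, $b=s_za$ and $c=s_yb$ are the vertices of a small geodesic triangle whose sides $ab$, $bc$, $ca$ have midpoints $z$, $y$, $x$.

\begin{definition}
We denote by $S(x,y,z)$ the integral of $\omega$ over this triangle, oriented so that its boundary meets $x,y,z$ in this order. We put
\[
A(x,y,z)=\det\Big(\frac{\Id-(s_xs_ys_z)_{*a}}2\Big)^{-1/2},\qquad K=A\,e^{S/\nu}.
\]
\end{definition}

Since $S(x,x,z)=0$, the Taylor coefficients of $K$ in $y$ at $y=x$ are polynomials in $1/\nu$ whose coefficients are smooth functions of $z$. Identities involving $K$ are understood as identities between these Taylor series.

\begin{lemma}\label{lem:kernel}
Let $F\in\cH_x^-$ be small, $y=\Exp_x(\frac12\xi_F(x))$ and $W=W_z(F)$. Then
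\[
S(x,y,z)=W(z),\qquad A(x,y,z)=\det\big(\cosh\tfrac12(\nabla\xi_W)_z\big)^{-1/2}.
\]
Consequently $K(x,y,z)=E(F)(z)$.
\end{lemma}
\begin{proof}
The group $H$ acts on $M$, the element $e^F$ acting by the flow of $\xi_F$ at time $-1$. Let $o$ be a base point and $\sigma$ the involution of $H$ induced by $s_o^*$. The stabilizer of $o$ is connected, hence fixed by $\sigma$. We can thus lift the symmetries to $H\rtimes\{1,\sigma\}$ by $\hat s_{h\cdot o}=h\sigma h^{-1}$. These lifts satisfy $\hat s_x\hat s_y\hat s_x=\hat s_{s_xy}$, and $\hat s_x$ acts on $\cH$ by $s_x^*$.

Since $y=e^{-F/2}x$, we have $\hat s_x\hat s_y=e^F$. Decomposing $e^F$ at $z$ as in \eqref{eq:dec}, we get
\[
\hat s_x\hat s_y\hat s_z=e^P\,e^W\hat s_z\,e^{-P}.
\]
So $a=e^Pz$, and the differential at $a$ is conjugate to $-\exp(-(\nabla\xi_W)_z)$. As $\nabla\xi_W$ has trace zero, this gives the formula for $A$.

We also get $\hat s_x\hat s_y\hat s_z\hat s_a=e^V$, where $V=\operatorname{Ad}(e^P)W\in\cH_a^+$ satisfies $V(a)=W(z)$. Since $\hat s_c\hat s_y=\hat s_y\hat s_b$, this reads
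\begin{equation}\label{eq:hol}
e^V=(\hat s_x\hat s_c)(\hat s_y\hat s_b)(\hat s_z\hat s_a).
\end{equation}
The three factors are transvections along the three sides of the triangle.

Write $\omega=d\theta$ on a small ball $U$. Lift each $\xi_G$, $G\in\cH$, to the vector field on $U\times\RR$ on which the form $dt-\theta$ takes the value $G$. These lifts preserve $dt-\theta$ and define a local action of $H$. Each factor of \eqref{eq:hol} is generated by a function which is odd at the initial vertex of the corresponding side, and which therefore vanishes along that side. So $dt=\theta$ along the lifted sides. The right hand side of \eqref{eq:hol} thus sends $(a,0)$ to $(a,\oint\theta)$, where the path is $a\to b\to c\to a$. This integral is $-S(x,y,z)$. The left hand side sends $(a,0)$ to $(a,-V(a))$. Hence $S=W(z)$, and the last assertion is theorem \ref{thm:exp}.
\end{proof}

We now invert $K$. Fix $x$ and a basis $\eta_1,\dots,\eta_{2n}$ of $\cH_x^-$. These functions are local coordinates centred at $x$. For $t\in\RR^{2n}$ put $t\cdot\eta=\sum t_i\eta_i$ and $y(t)=\Exp_x(\frac12\xi_{t\cdot\eta}(x))$. By lemma \ref{lem:kernel} and \eqref{eq:first}, the function $S(x,y(t),z)-t\cdot\eta(z)$ is odd in $t$ and of order at least $3$, while $A(x,y(t),z)$ is even in $t$. Therefore
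\begin{equation}\label{eq:symbol}
e^{-t\cdot\eta(z)}\,K(x,y(\nu t),z)=1+\sum_{j\ge1}\nu^{2j}\tau_j(z,t),
\end{equation}
where $\tau_j$ is a polynomial of degree at most $3j$ in $t$. Replacing $t_i$ by $\partial/\partial\eta_i$, with the coefficients written on the left, we get a series of differential operators near $x$:
\[
T_x=\Id+\sum_{j\ge1}\nu^{2j}\tau_j(z,\partial/\partial\eta),\qquad T_x^{-1}=\sum_{k\ge0}(\Id-T_x)^k .
\]

\begin{theorem}\label{thm:formula}
On any symplectic symmetric space, the Fedosov product is the only differential star product such that
\begin{equation}\label{eq:repro}
\big(K(x,y,\cdot)\star v\big)(x)=v(y)
\end{equation}
for all $x$ and $v$. It is given by
\begin{equation}\label{eq:formula}
(u\star v)(x)=\sum_{m\ge0}\frac1{m!}\Big(\frac\nu2\Big)^m\sum_{i_1,\dots,i_m}
\frac{\partial^m(T_x^{-1}u)}{\partial\eta_{i_1}\cdots\partial\eta_{i_m}}(x)\;
(\nabla^mv)_x(\xi_{\eta_{i_1}},\dots,\xi_{\eta_{i_m}}).
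\end{equation}
\end{theorem}
\begin{proof}
By lemmas \ref{lem:kernel} and \ref{lem:odd}, the left hand side of \eqref{eq:repro} at $y=y(t)$ is $(\exp(\frac12\xi_{t\cdot\eta})v)(x)$. This is the Taylor series of $v(y(t))$.

It remains to show that \eqref{eq:repro} implies \eqref{eq:formula}. By \eqref{eq:symbol}, $T_xe^{t\cdot\eta}=K(x,y(\nu t),\cdot)$. So the terms of degree $m$ in $t$ of \eqref{eq:repro} give \eqref{eq:formula} for $u=T_x(t\cdot\eta)^m$. By polarization, \eqref{eq:formula} holds for $u=T_xh$ whenever $h$ is a polynomial in $\eta$. At each order in $\nu$ both sides depend only on a finite jet of $h$ at $x$. The formula thus holds for every $h$, and so for every $u$.
\end{proof}

On a symplectic vector space $A=1$ and $S(x,y(t),z)=t\cdot\eta(z)$. Then $T_x=\Id$, and \eqref{eq:formula} is Moyal's formula.

We shall also need the general shape of the $C_r$. Write $\underline R=\omega(R(\cdot,\cdot)\cdot,\cdot)$; this tensor is symmetric in its last two arguments. In \eqref{eq:fed} the operator $\partial$ only acts on the derivatives of $u$, because $\underline R$ and $\Lambda$ are parallel. In $Qu$ and in $\circ$, every factor $\Lambda$ comes with a factor $\nu$ and every factor $\underline R$ with a factor $\nu^{-1}$. Hence:

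\begin{lemma}\label{lem:univ}
$C_r(u,v)$ is a finite linear combination, with universal coefficients, of complete contractions of tensors $\nabla^au\otimes\nabla^bv\otimes\underline R^{\otimes k}$ by $r+k$ copies of $\Lambda$. The terms with $k=0$ are those of Moyal's formula, written with symmetrized covariant derivatives.
\end{lemma}

Let $\omega_\nu=\omega+\nu\omega_1+\cdots$ be a series of parallel $2$-forms. Any real parallel form close to $\omega$ makes $(M,s)$ a symplectic symmetric space with the same connection. Associativity and \eqref{eq:repro} are, order by order, rational identities in this form. We may therefore substitute $\omega_\nu$ for $\omega$ in lemma \ref{lem:univ}. We get an invariant star product $\star_{\omega_\nu}$ which satisfies \eqref{eq:repro} with the same $A$, the area $S$ now being measured with $\omega_\nu$.

\begin{proposition}
Any differential star product invariant under the transvection group is equivalent to some $\star_{\omega_\nu}$ through a series of invariant differential operators.
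\end{proposition}
\begin{proof}
This is the induction of \cite{BBG}. Suppose that the given product agrees with $\star_{\omega_\nu}$ modulo $\nu^r$. Their difference at order $r$ is an invariant Hochschild cocycle. By \cite{BBG} it is the sum of an invariant bivector and the coboundary of an invariant differential operator. An invariant equivalence removes the coboundary. The bivector is parallel, and it is zero if $r=1$. For $r\ge2$, adding $\nu^{r-1}\alpha$ to $\omega_\nu$ changes the product by $-\frac12\nu^r\Lambda\alpha\Lambda$ modulo $\nu^{r+1}$. A suitable parallel $\alpha$ therefore removes the bivector.
\end{proof}

\section{The situation without semisimple factor}\label{sec:nil}

We fix a base point $o$ and write $\cG=\cK\oplus\cP$. Let $\cG'$ be the largest semisimple ideal of $\cG$ and $\cG''$ its centralizer. Both are stable under the involution $\sigma$, and $\cG=\cG'\oplus\cG''$. Since $\cP'=[\cK',\cP']$ and $\omega_o$ is $\cK$-invariant, the subspaces $\cP'$ and $\cP''$ are orthogonal. So
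\begin{equation}\label{eq:split}
M=M'\times M''
\end{equation}
as a symplectic symmetric space. We call $M'$ the \emph{semisimple factor} of $M$.

\begin{definition}
A smooth complex function on $M$ is \emph{representative} if it lies in a finite dimensional space of functions stable under $\cG$.
\end{definition}

These functions form an algebra $\cR=\cR(M)$, which the $C_r$ preserve by invariance. It contains all polynomials in the elements of $\cH$, and so it contains local coordinates at each point. On a vector space it is the algebra of exponential polynomials.

In this section we prove:

\begin{theorem}\label{thm:entire}
Assume that $M$ has no semisimple factor. Then for $u,v\in\cR$ the series $u\star v$ is a finite sum of terms $\nu^je^{c\nu}w$, with $j\ge0$, $c\in\CC$ and $w\in\cR$.
\end{theorem}

The proof takes four lemmas. From now on all Lie algebras are complexified. Let $\cN=\cN^+\oplus\cN^-$ be the largest nilpotent ideal of $\cG$, with $\cN^+\subset\cK$ and $\cN^-\subset\cP$. Recall that $\cN$ contains $[\cG,\rad\cG]$ and is the set of $\ad$-nilpotent elements of $\rad\cG$.

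The first lemma is related to a splitting announced by Voglaire \cite{V}, into a semisimple factor and a completely symplectically reducible one.

\begin{lemma}\label{lem:coiso}
The subspace $\cN^-$ is coisotropic in $(\cP,\omega_o)$. It contains all the vectors of $\cP$ which commute with $\cK$.
\end{lemma}
\begin{proof}
Let $U$ be the orthogonal of $\cN^-$. For $X\in U$, $W\in\cN^+$ and $Y\in\cP$ we have
\[
\omega_o([W,X],Y)=-\omega_o(X,[W,Y])=0.
\]
So $[X,\cN^+]=0$, and $(\ad X)^2\cN=0$.

Let $\cS=\cS^+\oplus\cS^-$ be a $\sigma$-stable Levi subalgebra. It acts faithfully on $\cN$. Indeed, an ideal of $\cS$ which acts trivially on $\cN$ acts trivially on $\rad\cG$, and is then a semisimple ideal of $\cG$.

We recall the structure of the $\cS^+$-module $\cS^-$ \cite{H}. The odd part of a minimal $\sigma$-stable ideal of $\cS$ is zero, or irreducible and non-trivial, or the sum of two irreducible modules with opposite non-zero central characters. So $\cS^-$ is a sum of pairwise non-isomorphic non-trivial irreducible modules.

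Write $\cG/\cN=\cS\oplus\mathcal Z$ with $\mathcal Z$ central. The image $\bar U$ of $U$ in this quotient is an $\cS^+$-module, so it is the sum of its intersections with $\cS^-$ and $\mathcal Z$. An element of $U$ with image in $\mathcal Z$ lies in $\rad\cG$ and is $\ad$-nilpotent, so it lies in $\cN$. Hence $\bar U\subset\cS^-$.

The elements of $\bar U$ act nilpotently on the quotients of the lower central series of $\cN$. By faithfulness they are nilpotent elements of $\cS$. The Killing form of $\cS$ therefore vanishes on $\bar U$, and $\cS^-$ contains a copy of $\bar U\oplus\bar U^*$. But $\omega_o$ induces an invariant non-degenerate form on $\bar U=U/(U\cap\cN^-)$, so $\bar U^*\simeq\bar U$. Since $\cS^-$ has no multiplicities, $\bar U=0$. Thus $U\subset\cN^-$.

If $X\in\cP$ commutes with $\cK$, its component in $\cS^-$ vanishes and $(\ad X)^2=0$. So $X\in\cN$.
\end{proof}

\begin{lemma}\label{lem:orient}
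At $o$, each contraction of lemma \ref{lem:univ} is zero or, up to sign, of the form
\begin{equation}\label{eq:trees}
(Y_1\cdots Y_au)(o)\;(Y'_1\cdots Y'_bv)(o)\;\prod\Tr_{\cP}\big(\ad Y''_1\cdots\ad Y''_c\big).
\end{equation}
Here the $Y_i,Y_i',Y_i''$ are Lie monomials. Taken together they have $2r$ entries, which are filled with the factors of $r$ copies of $\Lambda\in\cP\otimes\cP$. If $k>0$, then either a trace occurs, or some $Y_i$ or $Y_i'$ has length greater than one.
\end{lemma}
\begin{proof}
If one copy of $\Lambda$ joins the last two arguments of a factor $\underline R$, the contraction is zero. Otherwise, form a graph whose vertices are the $r+k$ copies of $\Lambda$. Each factor $\underline R$ gives an edge, joining the two copies attached to its last two arguments. Every vertex has degree at most $2$, so the graph is a union of paths and cycles. By orienting them we assign to each $\underline R$ one of its two copies of $\Lambda$, in such a way that no copy is assigned twice.

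Use the assigned copy to raise an index. By symmetry in the last two arguments, each $\underline R$ becomes the triple bracket \eqref{eq:R}, up to sign. Its value is inserted in an argument of $\nabla^au$, of $\nabla^bv$, or of a triple bracket. There remain $r$ copies of $\Lambda$, which fill all the other arguments.

If we follow the successive values, we either reach $u$ or $v$, or we enter a cycle. In the first case \eqref{eq:nabla} gives the first two factors of \eqref{eq:trees}. A cycle gives the trace on $\cP$ of a product of operators of the form $\ad[Y,Z]$ or $\ad Z\ad Y$, where $Y$ and $Z$ are Lie monomials.
\end{proof}

\begin{lemma}\label{lem:stop}
Let $\cI\subset\cN$ be an ideal of $\cG$ such that $\cI\cap\cP$ is coisotropic. Let $E_1,E_2\subset\cR$ be finite dimensional $\cG$-modules with $\cI^{d_1}E_1=0$ and $\cI^{d_2}E_2=0$. Then $C_r(E_1,E_2)=0$ for $r\ge d_1+d_2-1$.
\end{lemma}
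\begin{proof}
By invariance it is enough to work at $o$. Coisotropy means that
\[
\Lambda\in(\cI\cap\cP)\otimes\cP+\cP\otimes(\cI\cap\cP).
\]
So \eqref{eq:trees} is a sum of terms in which at least $r$ entries belong to $\cI$.

Let $J$ be the two-sided ideal generated by $\cI$ in the enveloping algebra $\mathcal U(\cG)$. Then $J^d=\cI^d\,\mathcal U(\cG)$. Since $\cI$ is a nilpotent ideal, the elements of $J$ act nilpotently on $\cG$. A trace with an entry in $\cI$ therefore vanishes. In the other terms, $Y_1\cdots Y_a\in J^{r_1}$ and $Y'_1\cdots Y'_b\in J^{r_2}$ with $r_1+r_2\ge r$. Then $r_1\ge d_1$ or $r_2\ge d_2$, and the term vanishes.
\end{proof}

Let $\cR_0\subset\cR$ be the algebra of functions killed by a power of $\cN$. Lemmas \ref{lem:coiso} and \ref{lem:stop} show that the product of two elements of $\cR_0$ is a polynomial in $\nu$. It remains to deal with exponentials.

Call a complex function $\ell$ \emph{affine} if $d\ell$ is parallel. Then $X\ell$ is constant for each $X\in\cG$, and $X\mapsto X\ell$ is a character of $\cG$. Every character arises in this way: it vanishes on $\cK=[\cP,\cP]$ and on $[\cK,\cP]$, so it defines an invariant, hence parallel, $1$-form. The vector $\xi_\ell(o)\in\cP$ commutes with $\cK$, so it lies in $\cN^-$. The bracket $\{\ell,\ell'\}$ of two affine functions is constant.

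A finite dimensional $\cG$-module is the sum of the generalized weight spaces of $\cN$. These are submodules, since $\cN$ acts nilpotently on $\cG$. The weights vanish on $\cN\cap[\cG,\cG]$, which acts nilpotently in every finite dimensional module, so they extend to characters of $\cG$. Thus
\begin{equation}\label{eq:weights}
\cR=\sum_{\ell\ \text{affine}}e^\ell\cR_0,\qquad C_r(e^\ell\cR_0,e^{\ell'}\cR_0)\subset e^{\ell+\ell'}\cR_0 .
\end{equation}

\begin{lemma}\label{lem:affine}
Let $\ell,\ell'$ be affine.
\begin{enumerate}
\item[(i)] For integers $p,q$, the product of an element of $e^{p\ell}\cR_0$ and an element of $e^{q\ell}\cR_0$ is a polynomial in $\nu$.
\item[(ii)] $e^\ell\star e^{\ell'}=e^{\nu\{\ell,\ell'\}/2}\,e^{\ell+\ell'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The ideal $\cI=\{X\in\cN\mid X\ell=0\}$ acts locally nilpotently on both spaces. The orthogonal of $\cI\cap\cP$ is $(\cN^-)^\perp+\CC\xi_\ell(o)$. It is isotropic because $\cN^-$ is coisotropic and contains $\xi_\ell(o)$. So lemma \ref{lem:stop} applies.

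(ii) By lemma \ref{lem:univ} and invariance, it suffices to show that the terms with $k>0$ vanish at $o$. Since $Ye^\ell=(Y\ell)e^\ell$ and characters vanish on brackets, \eqref{eq:trees} is zero if some $Y_i$ or $Y_i'$ has length greater than one. Otherwise a trace occurs. Take a copy of $\Lambda$ with one factor in a trace. If its other factor is some $Y_i$ or $Y_i'$, that trace has an entry $\pm\xi_\ell(o)$ or $\pm\xi_{\ell'}(o)$, which lies in $\cN$. If the other factor is also in a trace, one of the two factors can be taken in $\cN$, by coisotropy. In both cases the term vanishes.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:entire}]
By \eqref{eq:weights} we may take $u\in e^\ell\cR_0$ and $v\in e^{\ell'}\cR_0$. By (i), $u_0=u\star e^{-\ell}$ and $v_0=e^{-\ell'}\star v$ belong to $\cR_0[\nu]$. By (ii),
\[
u\star v=u_0\star e^\ell\star e^{\ell'}\star v_0=e^{\nu\{\ell,\ell'\}/2}\;u_0\star e^{\ell+\ell'}\star v_0 .
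\]
Applying (i) twice more, with $\ell+\ell'$ in place of $\ell$, we see that the last product is a polynomial in $\nu$.
\end{proof}

A space without semisimple factor need be neither solvable nor polarized. For instance, let $(V,\Omega)$ be the orthogonal sum of two symplectic planes $V_1$ and $V_2$. Consider the Lie algebra $\operatorname{sp}(V)\ltimes(V\oplus\wedge^2V)$, with $[v,w]=v\wedge w$ and $[V,\wedge^2V]=0$. Let $\sigma$ be induced by $-\Id_{V_1}\oplus\Id_{V_2}$. Let $\chi$ be the linear form equal to $\Omega$ on $\wedge^2V_1$ and to zero on the other summands. Then $\chi([\cdot,\cdot])$ is an invariant symplectic form on
\[
\cP\simeq(V_1\otimes V_2)\oplus V_1\oplus(V_1\otimes V_2).
\]
We get a symplectic symmetric space of dimension $10$ with no semisimple factor, whose holonomy algebra contains $\operatorname{sp}(V_1)\oplus\operatorname{sp}(V_2)$. The irreducible module $V_1$ occurs only once in $\cP$, so there is no invariant Lagrangian subspace, real or complex.

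\section{Convergence on an arbitrary space}\label{sec:conv}

Assume first that $\cG$ is semisimple and non-zero. We identify it with the algebra of functions $\{\cH,\cH\}$. Evaluation at $o$ corresponds, under the Killing form, to an element $Z\in\cK$ whose centralizer is $\cK$. As $\cK$ is reductive in $\cG$, the element $Z$ is semisimple. Let $G$ be the simply connected complex group with algebra $\cG$. The stabilizer of $Z$ in $G$ is connected, and the adjoint orbit of $Z$ is closed.

A representative function is a matrix coefficient of a finite dimensional $G$-module, formed with a covector killed by $\cK$. It is thus a regular function on this closed orbit. Hence \emph{$\cR$ is generated by the functions in $\cG$}. By Cartan's theorem, the $\cK$-invariants of an irreducible $\cG$-module have dimension at most one \cite{H2}. Hence \emph{$\cR$ is multiplicity free}.

Let $E\subset\cR$ be an irreducible submodule. It is the image, under multiplication, of an irreducible submodule $\tilde E$ of some symmetric power $S^m\cG$. The linear map defined on $S^m\cG$ by $F^m\mapsto F^{\star m}$ is equivariant, and it is polynomial in $\nu$ by corollary \ref{cor:pol}. On $\tilde E$ it is therefore $\kappa_E(\nu)$ times the multiplication map, where $\kappa_E$ is a polynomial with $\kappa_E(0)=1$. For $u\in E$ and $v\in E'$, the series $\kappa_E\kappa_{E'}\,u\star v$ is then a linear combination of star products of elements of $\cG$. Corollary \ref{cor:pol} gives:

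\begin{lemma}\label{lem:rat}
If $\cG$ is semisimple, $u\in E$ and $v\in E'$, then $\kappa_E\kappa_{E'}\,u\star v\in\cR[\nu]$.
\end{lemma}

The polynomials $\kappa_E$ can be read off from \eqref{eq:exp}. We do this for one series of modules. Choose a Cartan subalgebra containing $Z$. It lies in $\cK$, and a root space lies in $\cP$ exactly when the root does not vanish on $Z$. Order the roots compatibly with the lexicographic order of their values on $Z$. Let $\beta$ be the highest root of one simple ideal, and $(e,h,f)$ the corresponding $\operatorname{sl}_2$-triple. Then $\beta(Z)\ne0$, so $e,f\in\cP$ and $h(o)\ne0$. The non-zero eigenvalues of $\ad h$ on $\cP$ are $\pm2$, each with multiplicity one, and $\pm1$, each with some multiplicity $b\ge0$.

Put $w=h+e-f$ and $N=h(o)/\nu$. The element $w$ is conjugate to $e$. So $w^l$ lies in an irreducible submodule of $S^l\cG$, and $w^{\star l}=\kappa_l(\nu)\,w^l$ for a polynomial $\kappa_l$. Therefore
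\begin{equation}\label{eq:table}
w^l\star w^m=\frac{\kappa_{l+m}}{\kappa_l\,\kappa_m}\,w^{l+m}.
\end{equation}

\begin{lemma}\label{lem:poles}
The polynomial $c_l(N)=N^l\kappa_l(\nu)$ is
\begin{equation}\label{eq:cl}
c_l(N)=l!\ \operatorname*{Res}_{\varphi=0}\ \frac{e^{N\varphi}\,d\varphi}{\sinh^{l+1}\varphi\;\cosh^b(\varphi/2)} .
\end{equation}
The poles of the products $w^m\star w$, $m\ge1$, accumulate at $\nu=0$.
\end{lemma}
\begin{proof}
The decomposition $e^{tw}=e^Pe^{\varphi h}e^P$ at $o$ takes place in $\operatorname{sl}_2$. There $\sigma$ is conjugation by $D=\operatorname{diag}(1,-1)$, and $e^{tw}=\Id+tw$. Taking the trace of $e^{tw}D$ gives $t=\sinh\varphi$. Since $w(o)=h(o)$, theorem \ref{thm:exp} reads
\begin{equation}\label{eq:gen}
\sum_{l\ge0}c_l(N)\frac{\sinh^l\varphi}{l!}=\frac{e^{N\varphi}}{\cosh\varphi\,\cosh^b(\varphi/2)} .
\end{equation}
This is equivalent to \eqref{eq:cl}. In particular
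\[
c_l(N)=N^l-l(l-1)\Big(\frac{l+1}6+\frac b8\Big)N^{l-2}+\cdots .
\]
The sum of the squares of the roots of $c_l$ is thus at least $l(l^2-1)/3$. So for $l\ge2$ there is a root $N_0$ with $|N_0|^2\ge(l^2-1)/3$.

The right hand side of \eqref{eq:gen} has a pole at $\varphi=i\pi/2$, so it is not a polynomial in $\sinh\varphi$. Hence there is an $m\ge l$ with $c_m(N_0)=0$ and $c_{m+1}(N_0)\ne0$. By \eqref{eq:table}, $w^m\star w$ has a pole at $\nu=h(o)/N_0$. These points tend to $0$ as $l\to\infty$.
\end{proof}

For the sphere and the hyperbolic plane one has $b=0$, and \eqref{eq:cl} becomes
\[
c_l(N)=(N-l+1)(N-l+3)\cdots(N+l-1).
\]
In these two cases the modules generated by the $w^l$ exhaust $\cR$.

We now put the two cases together.

\begin{theorem}\label{thm:conv}
Let $M$ be a simply connected symplectic symmetric space. There is a countable set $\Sigma\subset\CC\setminus\{0\}$ with the following properties.
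\begin{enumerate}
\item For all $u,v\in\cR(M)$, the Fedosov product $u\star v$ converges for small $\nu$. It is the Taylor series of a finite sum
\[
\sum_j e^{c_j\nu}\rho_j(\nu)\,w_j,
\]
where $c_j\in\CC$, $w_j\in\cR(M)$, and the $\rho_j$ are rational functions with poles in $\Sigma$.
\item For every $\nu\notin\Sigma$, this sum is an associative product on $\cR(M)$. It is invariant under all automorphisms of $M$, and $F\star u-u\star F=\nu\{F,u\}$ for $F\in\cH$.
\item If $M$ has no semisimple factor, one can take $\Sigma$ empty. Otherwise the poles of the products accumulate at $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use the splitting \eqref{eq:split}. We have $\cR(M)=\cR(M')\otimes\cR(M'')$. The kernel $K$ of $M$ is the product of the kernels of $M'$ and $M''$. By the uniqueness in theorem \ref{thm:formula}, the Fedosov product of $M$ is then the tensor product of those of $M'$ and $M''$.

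Let $\Sigma$ be the set of zeros of the countably many polynomials $\kappa_E$ of $M'$. The first assertion follows from lemma \ref{lem:rat} and theorem \ref{thm:entire}. The identities in the second assertion hold for the Taylor series at $0$. They involve meromorphic functions with values in finite dimensional spaces, so they hold by analytic continuation. The third assertion follows from theorem \ref{thm:entire} and lemma \ref{lem:poles}.
\end{proof}

The first assertion, and the associativity of the sum, remain true when $M$ is not simply connected. Indeed one can lift $u$ and $v$ to the universal cover, and the sum lies in the span of the $C_r(u,v)$, which are functions on $M$.

Finally, let $M\subset\RR^{2(n+p)}$ be a connected extrinsic symplectic symmetric space in the sense of \cite{CGRS}. Its transvection group is solvable \cite{Sch}, so there is no semisimple factor. The transvections are restrictions of affine maps, so the restrictions of polynomials are representative functions. Hence:

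\begin{corollary}
On every extrinsic symplectic symmetric space, formula \eqref{eq:formula} defines an invariant star product. For restrictions of polynomials of the ambient space, and more generally for all representative functions, it converges for every complex value of $\nu$.
\end{corollary}

\end{document}
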